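\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mw}{\mathcal{M}_w}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\IPC}{\mathrm{IPC}}

\begin{document}

\title[Natural Muchnik Factors and IPC]{A Short Proof that Natural Factors of the Muchnik Lattice Capture IPC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuyper proved that lowness, 1-genericity, hyperimmune-freeness and computable traceability each give rise to a factor of the Muchnik lattice whose theory is intuitionistic propositional logic (IPC). We give a short proof of these results and of the general theorem on splitting classes behind them. It rests on a greedy choice of an antichain and an elementary coding lemma.
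\end{abstract}

\maketitle

\section{Introduction}

The lattices of mass problems of Medvedev \cite{medvedev} and Muchnik \cite{muchnik} were meant to explain intuitionistic propositional logic (IPC) in terms of computation. Both validate $\neg p \vee \neg\neg p$, so neither has IPC as its theory. Suitable factors of them do, as was shown by Skvortsova \cite{skvortsova} for the first lattice and by Sorbi and Terwijn \cite{sorbi-terwijn} for the second.

Those factors were built for the purpose. Natural ones were found by Kuyper \cite{kuyper}, who introduced \emph{splitting classes} and proved that the Muchnik lattice modulo the complement of any splitting class has theory IPC. His examples are the low functions, the functions that are computable or of 1-generic degree below $\emptyset'$, the hyperimmune-free low$_2$ functions and the computably traceable low$_2$ functions. Under the continuum hypothesis (CH), a variant for classes of size $\aleph_1$ allows `low$_2$' to be dropped from the last two. More recently, Ganchev, Shafer, Slaman, Sorbi and Soskova \cite{gssss} have used splitting classes in the enumeration degrees.

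In this paper we reprove all of these results of Kuyper (Theorems \ref{thm-low}, \ref{thm-ipc} and \ref{thm-hif}). Two changes make the proof simpler.

The first concerns the logic. In \cite{kuyper} a $p$-morphism onto the binary tree is built as a union of partial maps, and both monotonicity and a further invariant have to be checked after each extension. Here we choose an antichain greedily and apply induction to the cones above its members, much as in the topological completeness proof of McKinsey and Tarski \cite{mckinsey-tarski}. No partial maps occur, and the argument is the same in every cardinality.

The second concerns the examples, where one function has to be made incompatible with several given ones. For the low functions, \cite{kuyper} does this using computable approximations and a domination lemma of Posner and Robinson \cite{posner-robinson}. For the hyperimmune-free functions it treats one given function at a time, avoids the cones above the others by means of $e$-splitting trees, and iterates; countably many functions also require a theorem on upper bounds of chains. We replace all of this by Lemma \ref{lem-code}, which handles any finite number of functions at once. Our two constructions then do nothing but force the jump and the double jump, respectively. In particular, the tree construction has one kind of step instead of four.

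Section \ref{sec-frames} collects the background on factors and frames. In section \ref{sec-splitting} we define splitting classes and prove the coding lemma, which we apply to lowness and 1-genericity in section \ref{sec-low}. Section \ref{sec-ipc} determines the theory of a splitting class, and section \ref{sec-hif} treats the remaining examples.

We identify subsets of $\omega$ with their characteristic functions. Strings are finite and binary, $\subseteq$ is the initial segment relation, $\star$ is concatenation, and $0^m1$ consists of $m$ zeros and then a one. We write $\{e\}^{f \oplus \sigma}(n){\downarrow}$ if machine $e$ halts on input $n$ with oracle $f \oplus X$, for $X \supset \sigma$, while consulting $X$ only below $|\sigma|$; similarly for the join of two strings. The complement of $\A$ in $\omega^\omega$ is $\overline{\A}$, and finite sets count as countable. Our general references are Odifreddi \cite{odifreddi} for computability theory and Chagrov and Zakharyaschev \cite{cz} for Kripke semantics.

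\section{Muchnik factors and Kripke frames}\label{sec-frames}

We first recall how the problem translates into one about Kripke frames. Nothing in this section is new.

\begin{defi}{\rm(Muchnik \cite{muchnik})}
For $\A,\B \subseteq \omega^\omega$, put $\A \leq_w \B$ if each member of $\B$ computes a member of $\A$. The \emph{Muchnik lattice} $\mw$ is the partial order induced by this preorder. The \emph{factor} $\mw/\B$ is its quotient by the principal filter generated by $\B$, which is isomorphic to the initial segment of $\mw$ below $\B$.
\end{defi}

These are \emph{Brouwer algebras}: bounded distributive lattices with, for all $a$ and $b$, a least element $a \to b$ whose join with $a$ is above $b$. The \emph{theory} $\Th$ of such an algebra consists of the formulas which always take the value $0$ when conjunction is read as join, disjunction as meet, implication as $\to$ and $\bot$ as $1$.

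A \emph{Kripke frame} is a non-empty preordered set $X$. Its upwards closed subsets, under reverse inclusion, form a Brouwer algebra $\oo(X)$, whose theory is the set $\Th(X)$ of formulas valid in $X$. We write $X_x = \{y \in X \mid y \geq x\}$ for the \emph{cone} above $x$. Classes of functions are always preordered by $\leq_T$.

\begin{prop}\label{prop-frame}
If $\A \subseteq \omega^\omega$ is non-empty and downwards closed, then $\Th(\mw/\overline{\A}) = \Th(\A)$.
\end{prop}
\begin{proof}
Every subset of $\omega^\omega$ is Muchnik equivalent to its upwards closure, and on upwards closed sets $\leq_w$ is reverse inclusion. So we may identify $\mw/\overline{\A}$ with the upwards closed sets containing $\overline{\A}$. The map $U \mapsto U \cap \A$ is an order isomorphism from these onto $\oo(\A)$, with inverse $W \mapsto W \cup \overline{\A}$. This suffices, as the order of a Brouwer algebra determines its operations.
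\end{proof}

A \emph{$p$-morphism} from a frame $X$ onto a frame $Y$ is a surjection $\alpha$ such that $\alpha[X_x] = Y_{\alpha(x)}$ for all $x \in X$. We use the following textbook facts.

\begin{thm}\label{thm-kripke}{\rm(See \cite[Chapter 2]{cz})}
$\IPC$ is valid in every frame, and every formula outside $\IPC$ fails in some finite poset with a least element. If there is a $p$-morphism from $X$ onto $Y$, then $\Th(X) \subseteq \Th(Y)$.
\end{thm}

\section{Splitting classes and a coding lemma}\label{sec-splitting}

We state Kuyper's definition with a cardinal parameter, so that its two versions can be treated together.

\begin{defi}\label{def-split}
Let $\kappa$ be an infinite cardinal. A non-empty downwards closed class $\A \subseteq \omega^\omega$ of size at most $\kappa$ is \emph{$\kappa$-splitting} if the following holds. Whenever $f \in \A$, and $\B \subseteq \A$ consists of fewer than $\kappa$ functions, none of them computable in $f$, there is an $h \in \A$ with $h >_T f$ and $g \oplus h \notin \A$ for all $g \in \B$.
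\end{defi}

Kuyper asks instead for two functions $h_0,h_1 \geq_T f$ in $\A$ whose joins with each other and with the members of $\B$ lie outside $\A$. This is equivalent. Given such a pair we have $h_0 >_T f$, since otherwise $h_0 \oplus h_1 \equiv_T h_1 \in \A$. Conversely, apply our definition once to get $h_0$, and again with $\B \cup \{h_0\}$ to get $h_1$. Also, an $\aleph_1$-splitting class cannot be countable: otherwise we could take $f$ computable and let $\B$ consist of all non-computable members of $\A$, which would give $h \oplus h \notin \A$. So the cases $\kappa = \aleph_0$ and $\kappa = \aleph_1$ are exactly the splitting classes and the $\aleph_1$ splitting classes of \cite{kuyper}.

To push $g \oplus h$ out of $\A$, we will let $g$ recover the answers to the questions asked during the construction of $h$. The next lemma provides a question whose answer is known to each of several functions separately. A \emph{message of length $k$} is a sequence $((n_i,b_i))_{i<k}$ of pairs of natural numbers. We identify messages with natural numbers by a fixed computable coding.

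\begin{lem}\label{lem-code}
Let $g_0,\dots,g_{k-1} \not\leq_T z$, and let $V$ be a set of messages of length $k$ which is c.e.\ in $z$. Then there is a message $m = ((n_i,b_i))_{i<k}$ such that, for every $i<k$,
\[m \in V \iff g_i(n_i) \neq b_i.\]
\end{lem}

We call such a message \emph{readable} for $V$.

\begin{proof}
We use induction on $k$. For $k=0$ the empty message is readable. To pass from $k$ to $k+1$, consider the following set of messages of length $k$:
\[U = \{m \mid \exists n,b,c\, (b \neq c \wedge m \star (n,b) \in V \wedge m \star (n,c) \in V)\}.\]
It is c.e.\ in $z$, so some $m$ is readable for $U$.

If $m \in U$, one of the two witnessing pairs gives $m \star (n,b) \in V$ with $b \neq g_k(n)$. If $m \notin U$, then $\{(n,b) \mid m \star (n,b) \in V\}$ is the graph of a partial $z$-computable function. This function is not $g_k$, so $m \star (n,b) \notin V$ for some $n$ and $b = g_k(n)$. In both cases
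\[m \in U \iff m \star (n,b) \in V \iff g_k(n) \neq b,\]
and hence $m \star (n,b)$ is readable for $V$.
\end{proof}

For $k=1$ this is the observation behind the proof of the Posner--Robinson theorem given by Jockusch and Shore \cite{jockusch-shore}, and it is also used in \cite[Theorem 6.1]{kuyper}. We take over from these proofs the device of recording $m$ as a block $0^m1$. For $k=2$ the lemma amounts to the known fact that the graphs of $g_0$ and $g_1$ do not form a $\mathcal{K}$-pair relative to $z$, in the sense of Kalimullin \cite{kalimullin}.

\section{Lowness and 1-genericity give splitting classes}\label{sec-low}

Let $\A_\mathrm{low}$ be the class of functions $f$ with $f' \leq_T \emptyset'$, and let $\A_{\mathrm{gen}\leq\emptyset'}$ be the class of functions $f \leq_T \emptyset'$ which are computable or of 1-generic degree.

Recall that $G \subseteq \omega$ is \emph{1-generic over $f$} if for each $e$ there is a $\sigma \subset G$ such that $\{e\}^{f \oplus \sigma}(e){\downarrow}$, or $\{e\}^{f \oplus \tau}(e){\uparrow}$ for all $\tau \supseteq \sigma$. Equivalently, for each set $W$ of strings which is c.e.\ in $f$, some $\sigma \subset G$ lies in $W$ or has no extension in $W$. For computable $f$ we just say \emph{1-generic}. It is standard that such a $G$ satisfies $G \not\leq_T f$ and $(f \oplus G)' \equiv_T f' \oplus G$ (see Jockusch \cite{jockusch}). In particular $\A_{\mathrm{gen}\leq\emptyset'} \subseteq \A_\mathrm{low}$.

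The coding lemma quickly yields the following relativised, simultaneous form of the theorem of Posner and Robinson \cite{posner-robinson}.

\begin{prop}\label{prop-jump}
Let $g_0,\dots,g_{k-1} \not\leq_T f$. There is a set $G$, 1-generic over $f$, such that $h = f \oplus G$ satisfies $h' \leq_T f' \oplus g_0 \oplus \dots \oplus g_{k-1}$ and $h' \leq_T g_i \oplus h$ for all $i<k$.
\end{prop}
\begin{proof}
Let $\sigma_0$ be empty. Given $\sigma_e$, let $V_e$ be the set of messages $m$ of length $k$ such that $\{e\}^{f \oplus \tau}(e){\downarrow}$ for some $\tau \supseteq \sigma_e \star 0^m1$. This set is c.e.\ in $f$, so by Lemma \ref{lem-code} there is a least message $m_e$ which is readable for it. If $m_e \in V_e$, let $\sigma_{e+1}$ be the first witness $\tau$ found by a fixed $f$-computable search. Otherwise let $\sigma_{e+1} = \sigma_e \star 0^{m_e}1$. Then $G = \bigcup_e \sigma_e$ is 1-generic over $f$, and $e \in h'$ if and only if $m_e \in V_e$.

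The oracle $f' \oplus g_0 \oplus \dots \oplus g_{k-1}$ decides both membership of $V_e$ and readability for $V_e$. So it can run the construction, and it computes $h'$.

The oracle $g_i \oplus h$ can retrace the construction. Given $\sigma_e$, it finds $m_e$ as the unique $m$ with $\sigma_e \star 0^m1 \subset G$. Comparing entry $i$ of $m_e$ with $g_i$ tells it whether $m_e \in V_e$, and it then finds $\sigma_{e+1}$ using $f$. So it too computes $h'$.
\end{proof}

\begin{thm}\label{thm-low}{\rm(Kuyper \cite{kuyper})}
$\A_\mathrm{low}$ and $\A_{\mathrm{gen}\leq\emptyset'}$ are $\aleph_0$-splitting.
\end{thm}
\begin{proof}
Both classes are non-empty and countable, and $\A_\mathrm{low}$ is downwards closed. So is $\A_{\mathrm{gen}\leq\emptyset'}$, by Haught's theorem \cite{haught} that every non-zero degree below a 1-generic degree below $\mathbf{0}'$ is 1-generic.

Let $f$ and $\B = \{g_0,\dots,g_{k-1}\}$ be as in Definition \ref{def-split}, for either class, and take $h = f \oplus G$ from Proposition \ref{prop-jump}. Then $h >_T f$ and $h$ is low. Each $g_i \oplus h$ computes $\emptyset'$ and so belongs to neither class.

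For the second class we still need $h$ to have 1-generic degree. If $f$ is computable this holds because $h \equiv_T G$. Otherwise we may assume from the start that $f$ is a 1-generic set, and a folklore argument shows that $f \oplus G$ is 1-generic. Namely, suppose $\{e\}^{f \oplus G}(e){\uparrow}$. By the genericity of $G$ there is a $\sigma \subset G$ such that the c.e.\ set
\[W = \{\rho \mid \exists \tau \supseteq \sigma\, (\{e\}^{\rho \oplus \tau}(e){\downarrow})\}\]
contains no initial segment of $f$. By the genericity of $f$, some $\rho \subset f$ has no extension in $W$. So $\{e\}^{X \oplus Y}(e){\uparrow}$ for all $X \supset \rho$ and $Y \supset \sigma$, as required.
\end{proof}

\section{Splitting classes capture IPC}\label{sec-ipc}

We now come to the general theorem. By section \ref{sec-frames}, what we need is a supply of $p$-morphisms.

\begin{prop}\label{prop-morphism}
Let $\A$ be $\kappa$-splitting and let $P$ be a finite poset with least element $r$. For every $f \in \A$ there is a $p$-morphism from $\A_f$ onto $P$.
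\end{prop}
\begin{proof}
We use induction on $|P|$; if $P = \{r\}$ the constant map works. List the pairs $(x,v) \in \A_f \times (P \setminus \{r\})$ in order type at most $\kappa$. We go through the list, selecting at most one function for each pair. If $x$ computes a function selected earlier, we skip $(x,v)$. If not, we select an $h \in \A$ with $h >_T x$ such that $g \oplus h \notin \A$ for every $g$ selected earlier, and we give $h$ the label $v$. This is possible because fewer than $\kappa$ functions have been selected so far.

As $\A$ is downwards closed, the cones $\A_h$ above the selected functions are pairwise disjoint. For each selected $h$, with label $v$ say, define $\alpha$ on $\A_h$ to be a $p$-morphism onto $P_v$, using the induction hypothesis. On the rest of $\A_f$ let $\alpha$ have the value $r$.

We check that $\alpha[\A_x] = P_{\alpha(x)}$ for every $x \in \A_f$. If $x$ lies in a selected cone, then $\A_x$ is contained in that cone and the equation holds by the choice of $\alpha$ there. Otherwise $\alpha(x) = r$ and no pair $(x,v)$ was skipped. So for each $v \neq r$ the cone $\A_x$ contains a cone which is mapped onto $P_v$, and hence $\alpha[\A_x] = P$. This second case applies to $x = f$, since every selected function is strictly above $f$. Thus $\alpha$ is also surjective.
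\end{proof}

\begin{thm}\label{thm-ipc}{\rm(Kuyper \cite{kuyper}, for $\kappa \leq \aleph_1$)}
If $\A$ is $\kappa$-splitting, then $\Th(\mw/\overline{\A}) = \IPC$. In particular, this holds for $\A_\mathrm{low}$ and $\A_{\mathrm{gen}\leq\emptyset'}$.
\end{thm}
\begin{proof}
For computable $f$ we have $\A_f = \A$. So $\Th(\A) = \IPC$ by Proposition \ref{prop-morphism} and Theorem \ref{thm-kripke}. Now apply Proposition \ref{prop-frame}, and Theorem \ref{thm-low} for the last claim.
\end{proof}

It matters that $P$ may have arbitrary finite branching. The argument for $\kappa = \aleph_1$ in the arXiv version of \cite[Theorem 6.4]{kuyper} is phrased for finite binary trees only, and by Gabbay and de Jongh \cite{gabbay-dejongh} the logic of these is strictly stronger than IPC. Proposition \ref{prop-morphism} supplies the missing frames.

\section{Hyperimmune-freeness and computable traceability}\label{sec-hif}

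A function $f$ is \emph{hyperimmune-free} if every function $u \leq_T f$ is bounded by a computable function. It is \emph{computably traceable} (Terwijn and Zambella \cite{terwijn-zambella}) if there is a computable, non-decreasing and unbounded $b$ such that every function $u \leq_T f$ has a \emph{trace} with bound $b$, i.e.\ a computable sequence of canonically given finite sets $F_n$ with $u(n) \in F_n$ and $|F_n| \leq b(n)$. Taking maxima shows that the second property implies the first. Finally, $f$ is \emph{low$_2$} if $f'' \leq_T \emptyset''$. All three properties are inherited downwards under $\leq_T$.

As in \cite{kuyper}, we use two classical ways to see that a function is not hyperimmune-free.

\begin{thm}\label{thm-classical}
Let $f,x \in \omega^\omega$.
\begin{enumerate}[\rm (i)]
\item {\rm(Miller and Martin \cite[Theorem 1.2]{miller-martin})} If $f <_T x \leq_T f'$, then $x$ is not hyperimmune-free.
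\item {\rm(Martin \cite{martin})} If $x' \geq_T \emptyset''$, then $x$ computes a function which eventually exceeds each computable function. Hence $x$ is not hyperimmune-free.
\end{enumerate}
\end{thm}

We now repeat the proof of Proposition \ref{prop-jump} one jump higher, with the trees of Miller and Martin \cite{miller-martin} in place of strings. That these trees provide traces was noticed in \cite{terwijn-zambella}.

\begin{prop}\label{prop-double}
Let $N \leq \omega$ and let $g_i \not\leq_T f'$ for all $i<N$. There is an $h >_T f$ such that:
\begin{enumerate}[\rm (i)]
\item For every function $u \leq_T h$ there is an $f$-computable sequence of lists $L_n$, of length $2^n$, such that $u(n)$ occurs in $L_n$.
\item $h'' \leq_T f' \oplus g_i \oplus h$ for all $i<N$.
\item If $N$ is finite, then $h'' \leq_T f'' \oplus g_0 \oplus \dots \oplus g_{N-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
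By a \emph{tree} we mean a total $f$-computable map $T$ from strings to strings, given by an index, such that $T(\sigma \star 0)$ and $T(\sigma \star 1)$ are incomparable extensions of $T(\sigma)$. Its set of branches $[T] = \{\bigcup_n T(Y \restriction n) \mid Y \in 2^\omega\}$ is compact and infinite. Say that $\sigma$ \emph{blocks} $e$ on $T$ if
\[\exists n\, \forall \tau \supseteq \sigma\, \bigl(\{e\}^{f \oplus T(\tau)}(n){\uparrow}\bigr).\]
This condition is c.e.\ in $f'$, uniformly in $e$ and the index of $T$.

Let $T_0$ be the identity. Given $T_e$, let $V_e$ be the set of messages $m$ of length $\min(e,N)$ such that some extension of $0^m1$ blocks $e$ on $T_e$. By Lemma \ref{lem-code} with $z = f'$, there is a least message $m_e$ which is readable for $V_e$.
\begin{itemize}
\item If $m_e \in V_e$, find a $\sigma \supseteq 0^{m_e}1$ which blocks $e$ on $T_e$ by a fixed $f'$-computable search, and put $T_{e+1}(\tau) = T_e(\sigma \star \tau)$. Then $\{e\}^{f \oplus X}$ is total for no $X \in [T_{e+1}]$.
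\item If $m_e \notin V_e$, then for all $\sigma \supseteq 0^{m_e}1$ and all $n$ a fixed $f$-computable search finds a string $t(\sigma,n) \supseteq \sigma$ with $\{e\}^{f \oplus T_e(t(\sigma,n))}(n){\downarrow}$. Put $T_{e+1} = T_e \circ R$, where
\[R(\emptyset) = t(0^{m_e}1,0), \qquad R(\tau \star j) = t(R(\tau) \star j,|\tau|+1).\]
Then $\{e\}^{f \oplus T_{e+1}(\tau)}(|\tau|){\downarrow}$ for all $\tau$, so $\{e\}^{f \oplus X}$ is total for every $X \in [T_{e+1}]$.
\end{itemize}
In both cases $[T_{e+1}] \subseteq [T_e]$, and all branches of $T_{e+1}$ extend $T_e(0^{m_e}1)$. Take $G \in \bigcap_e [T_e]$ and let $h = f \oplus G$. Then
\[E := \{e \mid m_e \notin V_e\} = \{e \mid \{e\}^h \text{ is total}\} \equiv_T h''.\]

If we had $G \leq_T f$, there would be an $e$ such that $\{e\}^{f \oplus X}$ is total exactly when $X \neq G$: on any input, search for a difference. This fits neither case, since $[T_{e+1}]$ contains $G$ as well as other sets. So $h >_T f$.

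For (i), if $u = \{e\}^h$ is total then $e \in E$, and we let $L_n$ list the values $\{e\}^{f \oplus T_{e+1}(\tau)}(n)$ for the strings $\tau$ of length $n$.

For (ii), we retrace the construction, starting from the index of $T_{i+1}$. Given the index of $T_e$ with $e > i$, use $h$ to find $m_e$ as the unique $m$ with $T_e(0^m1) \subset G$. Comparing entry $i$ of $m_e$ with $g_i$ tells us whether $e \in E$, and $f'$ then gives the index of $T_{e+1}$. This decides all but finitely many bits of $E$, so $E \leq_T f' \oplus g_i \oplus h$.

For (iii), the given oracle decides membership of $V_e$ and readability for $V_e$. So it can run the construction, and it computes $E$.
\end{proof}

\begin{thm}\label{thm-hif}{\rm(Kuyper \cite{kuyper})}
The hyperimmune-free low$_2$ functions and the computably traceable low$_2$ functions form $\aleph_0$-splitting classes. Under $\mathrm{CH}$, the hyperimmune-free functions and the computably traceable functions form $\aleph_1$-splitting classes. In each of these four cases the class $\A$ satisfies $\Th(\mw/\overline{\A}) = \IPC$.
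\end{thm}
\begin{proof}
All four classes are non-empty and downwards closed. The first two are countable, and under CH the other two have size at most $\aleph_1$. Let $\A$ be one of them and let $f$ and $\B$ be as in Definition \ref{def-split}, so that $\B$ is countable. Let $h >_T f$ be given by Proposition \ref{prop-double}, applied to those members of $\B$ which are not computable in $f'$.

We first show that $h \in \A$. Let $u \leq_T h$, with lists $L_n$ as in part (i) of the proposition. Since $f$ is hyperimmune-free, $n \mapsto \max L_n$ has a computable bound, which also bounds $u$. So $h$ is hyperimmune-free. If $f$ is computably traceable with bound $b$, take such a trace for the function sending $n$ to the code of $L_n$. From its $n$th set discard everything that does not code a list of length $2^n$, and merge the remaining lists. This traces $u$ with bound $2^n b(n)$, so $h$ is computably traceable. For the first two classes $\B$ is finite and $h$ is low$_2$ by part (iii).

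Now let $g \in \B$. If $g \leq_T f'$, then $f <_T f \oplus g \leq_T f'$ and $f \oplus g \leq_T g \oplus h$. If $g \not\leq_T f'$, then $(g \oplus h)' \geq_T f' \oplus g \oplus h \geq_T \emptyset''$ by part (ii). Either way Theorem \ref{thm-classical} shows that $g \oplus h$ is not hyperimmune-free, so $g \oplus h \notin \A$.

The claim about the theories now follows from Theorem \ref{thm-ipc}.
\end{proof}

We have used CH only to bound the size of the last two classes. Kuyper asks in \cite{kuyper} whether their factors can be shown to have theory IPC in ZFC alone, and our proof does not settle this.

\end{document}
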